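\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\HA}{\textup{\textbf{H}($A$)}}
\newcommand{\HF}{\textup{\textbf{H}($F$)}}
\newcommand{\Hh}{\textup{\textbf{H}($h$)}}
\newcommand{\HE}{\textup{\textbf{(E)}}}
\newcommand{\HM}{\textup{\textbf{(M)}}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Path-dependent Hamilton-Jacobi equations without compactness]
{Path-dependent Hamilton-Jacobi equations in infinite dimensions without compactness}
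\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, uniqueness, and stability of minimax solutions for fully nonlinear first-order path-dependent PDEs with an unbounded operator on Hilbert space. The theorems of Bayraktar and Keller and of Bayraktar, Gomoyunov, and Keller require monotonicity, coercivity, and a compact embedding. We replace all three by Lipschitz well-posedness of the underlying evolution equation and an averaging condition. This covers locally monotone operators on unbounded domains, all maximal monotone operators, and all generators of $C_0$-semigroups. The averaging condition is necessary if uniqueness is to hold for two copies of the equation. The Hamiltonian may be measurable in time and Osgood continuous in the path, and the Osgood condition is sharp. We also prove uniqueness for the viscosity solutions originally proposed by Bayraktar and Keller.
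\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

Let $H$ be a separable real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and let $T>0$. Our subject is the terminal-value problem
\begin{equation}\label{E:TVP}
\begin{split}
&\partial_t u(t,x)-\langle A(t,x(t)),\partial_x u(t,x)\rangle+F(t,x,\partial_x u(t,x))=0,\quad t\in[0,T),\\
&u(T,x)=h(x),
\end{split}
\end{equation}
in which $x$ ranges over $C([0,T],H)$ and $\partial_t$, $\partial_x$ are path derivatives. The Hamiltonian $F$ need not be convex in the gradient. The operator $A$ may be nonlinear and unbounded, and it enters through the evolution equation
\begin{equation}\label{E:EE}
x'(t)+A(t,x(t))=f(t)\ \text{ on }(t_0,T),\qquad x=x_0\ \text{ on }[0,t_0].
\end{equation}

Bayraktar and Keller \cite{BK} showed that \eqref{E:TVP} is well posed in the minimax sense if $A$ is monotone and coercive on a Gelfand triple $V\subseteq H\subseteq V^*$ and the embedding $V\subseteq H$ is compact. Under these assumptions the relevant sets of solutions of \eqref{E:EE} are compact, and their proofs of comparison, existence, and stability all rest on this fact. The assumptions exclude the heat equation on $\R^n$, wave equations, the Navier--Stokes equations, and even $A=0$. We show that all three can be dispensed with, and we identify what has to take their place.

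\subsection{Related research}
Minimax solutions are due to Subbotin (see \cite{Subbotin}) and were carried over to path-dependent equations by Lukoyanov \cite{Lukoyanov}. In finite dimensions, Gomoyunov, Lukoyanov, and Plaksin \cite{GLP} treated Hamiltonians that are Lipschitz in the supremum norm. Bandini and Keller \cite{BandiniKeller} and Gomoyunov \cite{G26a} allowed measurable dependence on time, the latter with integrable coefficients. For recent finite-dimensional uniqueness results on viscosity solutions, see \cite{G26b}.

The work closest to ours is that of Bayraktar, Gomoyunov, and Keller \cite{BGK}. They extend the theorem of \cite{BK} to the whole path space and to a one-sided Lipschitz-type condition on $F$ in the supremum norm. They also prove uniqueness of viscosity solutions after enlarging the class of test functions. They keep the assumptions of \cite{BK} on $A$ and on the embedding.

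Other classes of operators have been treated in special cases. Zhou \cite{Zhou} studied path-dependent Bellman equations, without compactness, when $-A$ generates a linear contraction semigroup. Jiang and Keller \cite{JK} studied Bellman equations with locally monotone operators. Without path dependence, Tataru \cite{Tataru} and Crandall and Lions \cite{CLVI} developed a viscosity theory for maximal monotone $A$, and Clarke and Ledyaev \cite{ClarkeLedyaev} considered minimax solutions on Hilbert space. For general structure conditions on $F$ in the classical theory, see \cite{CIL}.

\subsection{Our approach and the main difficulties}
Without compactness, the maximum in a doubling argument need not be attained, and sequences of trajectories need not have convergent subsequences. Without monotonicity, the terms containing $A$ have no sign. For these reasons our comparison proof uses neither a maximum point nor a doubled equation.

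We read the definition of minimax solutions as a game. When we announce a vector $z$ and a time interval, a subsolution answers with a forcing term $f$ and a supersolution with a forcing term $g$. By iteration, $z$ can be replaced with a non-anticipating function $\zeta$, which we call a \emph{multiplier}. The difference of the two semisolutions is then bounded by an expression containing $-\int(f-g,\zeta)\,ds$. So we need a multiplier that makes this integral large whenever the two trajectories $x$ and $y$ separate. With $\norm{x}_t:=\sup_{s\le t}|x(s)|$, the estimate we use is
\begin{equation}\label{E:dualintro}
\norm{x-y}_t\le\eta+\int_{t_0}^t(f-g,\zeta)\,ds,\qquad |\zeta|\le M,
\end{equation}
where $\eta>0$ is arbitrary and $M$ does not depend on $\eta$. This is the usual Lipschitz estimate for \eqref{E:EE}, except that $M|f-g|$ has been replaced by a linear functional announced in advance.

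Several ingredients come from elsewhere. Steering by a common vector and tracking an auxiliary trajectory are ideas of Krasovski\u\i{} and Subbotin \cite{KS}. Our formula for the solution is a variant of Krasovski\u\i's unification of differential games \cite{Krasovskii}. Its verification uses the construction of common characteristics from \cite{Subbotin,Lukoyanov,BK}. In the monotone case, our proof of \eqref{E:dualintro} is modeled on pathwise martingale inequalities \cite{ABPST}, and the functional in it is a relative of the one in \cite{Zhou}.

\subsection{Notions and main results in a simplified setting}
Write $x^f$ for the solution of \eqref{E:EE}. We call a non-anticipating function $u$ with $u(T,\cdot)=h$ a \emph{minimax solution} if there is an $L\ge0$ such that, for all $t_0<t$, $x_0$, and $z\in H$, the number $u(t_0,x_0)$ lies between the infimum and the supremum of
\[
u(t,x^f)+\int_{t_0}^t[F(s,x^f,z)-(f(s),z)]\,ds
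\]
over all $f$ with $|f(s)|\le L(1+\norm{x^f}_s)$. No regularity of $u$ is required. In the settings of \cite{BK} and \cite{BGK}, this notion turns out to agree with theirs (Remark~\ref{R:recover}). Here is a special case of our main result, Theorem~\ref{T:main}.

\begin{theorem}
Suppose that $A$ is a locally monotone variational operator as in Proposition~\textup{\ref{P:examples}(a)}, or that $A$ is maximal monotone in $H$, or that $-A$ generates a $C_0$-semigroup. Let $h$ be bounded and uniformly continuous on bounded sets. Let $F$ be integrable in $t$ and satisfy
\begin{align*}
|F(t,x,z)-F(t,x,\tilde z)|&\le L_0(1+\norm{x}_t)\,|z-\tilde z|,\\
|F(t,x,z)-F(t,y,z)|&\le(1+|z|)\,\rho(\norm{x-y}_t),
\end{align*}
where $\rho$ is a modulus of continuity with $\int_0^1dr/\rho(r)=\infty$. Then \eqref{E:TVP} has exactly one minimax solution.
\end{theorem}

The solution is uniformly continuous on sets of trajectories and depends continuously on $F$ and $h$. The general theorem is sharp in the following respects.
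\begin{enumerate}
\item Given Lipschitz well-posedness of \eqref{E:EE}, our averaging condition is equivalent to unique solvability of all problems \eqref{E:TVP} for the operator $A\oplus A$ (Theorem~\ref{T:necessity}).
\item Uniqueness fails for every concave $\rho$ with $\int_0^1dr/\rho(r)<\infty$ (Proposition~\ref{P:osgood}).
\item If one merely deletes the compact embedding from the theorems of \cite{BK,BGK}, they become false. Exact characteristics need not exist, and continuity of $h$ does not suffice (Propositions~\ref{P:exact} and~\ref{P:continuous}).
\end{enumerate}
Finally, Theorem~\ref{T:viscosity} settles the uniqueness question left open in \cite[Appendix~B]{BK}, with the test functions used there. That theorem concerns monotone coercive operators only. Throughout, we keep the assumption of \cite{BK} that $F$ is Lipschitz in the gradient.

\subsection{Organization of the rest of the paper}
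Section~\ref{S:setting} contains the hypotheses on $A$ and the proof of \eqref{E:dualintro}. The hypotheses on $F$ and $h$ and the notion of solution are given in Section~\ref{S:PPDE}. Sections~\ref{S:comparison}, \ref{S:existence}, and~\ref{S:stability} deal with comparison, existence, and stability. In Section~\ref{S:sharp}, optimal control problems are used to prove the sharpness statements. Appendix~\ref{A:examples} verifies our hypotheses for four classes of evolution equations, and Appendix~\ref{A:viscosity} treats viscosity solutions.

\section{Setting and preliminary results}\label{S:setting}

\subsection{Path space, the operator $A$, and trajectory spaces}
Fix a non-empty closed set $D\subseteq H$ and put $\Omega:=C([0,T],D)$. In our examples $D=H$, except for maximal monotone operators whose domain is not dense. A function of $(t,x)$ is \emph{non-anticipating} if it depends on $x$ only through $x|_{[0,t]}$. As in \cite{BK}, we use the pseudo-metric
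\[
\mathbf d_\infty((t,x),(s,y)):=|t-s|+\norm{x(\cdot\wedge t)-y(\cdot\wedge s)}_T.
\]

We use \eqref{E:EE} only through its solutions. Thus we suppose that a path $x^{t_0,x_0,f}\in\Omega$ is given for all $t_0\in[0,T]$, $x_0\in\Omega$, and $f\in L^\infty(t_0,T;H)$. When $(t_0,x_0)$ is understood, we write $x^f$ for this path and $\cU_R$ for the set of all $f$ with $|f|\le R$ a.e. The hypothesis on $A$ has four parts. The first three say that \eqref{E:EE} is well posed.

\medskip
\HA: (i) The path $x=x^{t_0,x_0,f}$ equals $x_0$ on $[0,t_0]$. For $t\in[t_0,T]$, its restriction to $[0,t]$ depends only on $x_0|_{[0,t_0]}$ and $f|_{(t_0,t)}$, and $x^{t,x,f}=x$.

(ii) There is a constant $c_0$ such that, for all data and all $t\in[t_0,T]$,
\[
\norm{x^{t_0,x_0,f}}_t\le c_0\Bigl(1+\norm{x_0}_{t_0}+\int_{t_0}^t|f|\,ds\Bigr).
\]

(iii) For every $R>0$, there is a $C_R\ge1$ such that
\[
\norm{x^{t_0,x_0,f}-x^{t_0,y_0,g}}_t\le C_R\Bigl(\norm{x_0-y_0}_{t_0}+\int_{t_0}^t|f-g|\,ds\Bigr)
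\]
whenever $t_0\le t\le T$, $\norm{x_0}_{t_0}\le R$, $\norm{y_0}_{t_0}\le R$, and $f,g\in\cU_R$.
\medskip

For $L\ge0$, put
\begin{align*}
\cU^L(t_0,x_0)&:=\{f\in L^\infty(t_0,T;H):\ |f(s)|\le L(1+\norm{x^f}_s)\text{ a.e.}\},\\
\cX^L(t_0,x_0)&:=\{x^f:\ f\in\cU^L(t_0,x_0)\}.
\end{align*}
We call $\cX^L(t_0,x_0)$ a \emph{trajectory space}. Both sets are bounded, by (ii) and Gronwall's inequality. Let $f\in\cU^L(t_0,x_0)$, $t\ge t_0$, and $g\in\cU^L(t,x^f)$. By (i), the function $f\oplus_tg$, equal to $f$ before $t$ and to $g$ after $t$, belongs to $\cU^L(t_0,x_0)$ and has the trajectory $x^{t,x^f,g}$. In particular,
\begin{equation}\label{E:nested}
x\in\cX^L(t,x)\subseteq\cX^L(t_0,x_0)\qquad\text{for }x\in\cX^L(t_0,x_0),\ t\ge t_0.
\end{equation}

\begin{lemma}\label{L:feedback}
Assume \HA\textup{(i)--(iii)}. For all $(t_0,x_0)$, $L\ge0$, and $\nu\in H$ with $|\nu|\le1$, there is an $f\in\cU^L(t_0,x_0)$ with $f(s)=L(1+\norm{x^f}_s)\,\nu$.
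\end{lemma}

\begin{proof}
Let $R$ bound $\cX^L(t_0,x_0)$. The formula $(\Gamma f)(s):=L(1+\min\{\norm{x^f}_s,R\})\nu$ maps $\cU_{L(1+R)}$ into itself. By (iii), $|\Gamma f-\Gamma g|(s)\le C\int_{t_0}^s|f-g|\,dr$, so some iterate of $\Gamma$ is a contraction in $L^\infty$. The fixed point lies in $\cU^L(t_0,x_0)$. Hence the truncation at $R$ is inactive.
\end{proof}

\subsection{Multipliers}
Fix $t_0<T$. An \emph{input set} $W$ is a set of the form $\cU_R$ or $\cU^L(t_0,x_0)$, or a finite product of such sets. For an input $w$, put $w^t:=w\mathbf 1_{(t_0,t)}$. If $w\in W$, then $w^t\in W$. If $t_i\uparrow t$ and $w^{t_i}\in W$ for all $i$, then $w^t\in W$.

\begin{definition}\label{D:multiplier}
A \emph{step multiplier} on $W$ assigns to each $w\in W$ a finite partition $t_0=\tau_0<\dots<\tau_n=T$ and vectors $z_0,\dots,z_{n-1}\in H$, where $n$ may depend on $w$, subject to the following rule. If $i<n$ and $\tilde w\in W$ equals $w$ a.e.\ on $(t_0,\tau_i)$, then $\tilde w$ is assigned the same $\tau_0,\dots,\tau_{i+1}$ and the same $z_0,\dots,z_i$. We write $\zeta[w]:=\sum_iz_i\mathbf 1_{[\tau_i,\tau_{i+1})}$.

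A \emph{multiplier} on $W$ is a map $\zeta:W\to L^\infty(t_0,T;H)$ such that, for every $\sigma>0$, some step multiplier $\zeta'$ satisfies $\sup_{w\in W}\norm{\zeta[w]-\zeta'[w]}_{L^1}\le\sigma$.
\end{definition}

We shall often build an input \emph{step by step} against a step multiplier. Once $w$ has been chosen on $(t_0,\tau_i)$, the pair $(z_i,\tau_{i+1})$ is known, and we use it to choose $w$ on $(\tau_i,\tau_{i+1})$, keeping $w^{\tau_{i+1}}\in W$. This procedure reaches $T$ after finitely many steps. Otherwise the resulting input, extended by zero, would be an element of $W$ with infinitely many partition points.

\begin{lemma}\label{L:multiplier}
\textup{(i)} Linear combinations of multipliers are multipliers.

\textup{(ii)} Let $\zeta$ be a multiplier with $|\zeta|\le M$. For $w\in W$, let $\lambda[w]:[t_0,T]\to[0,\Lambda]$ be non-increasing with $\lambda[w](t)=\lambda[w^t](t)$. Then $\lambda\zeta$ is a multiplier.

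\textup{(iii)} Let $\xi:W\to C([t_0,T],H)$ satisfy $|\xi[w](t)-\xi[w^s](t)|\le C(t-s)$ for all $w$ and all $s\le t$. Then $\xi$ is a multiplier.
\end{lemma}

\begin{proof}
Merge the partitions of two step multipliers. At each point of the merged partition, both current vectors and both next partition points are determined by the past of the input. So the rule in Definition~\ref{D:multiplier} is preserved, and (i) follows.

Now take a fixed grid $(s_k)$ of mesh $\delta$. For (ii), let $\lambda'$ equal $\lambda(s_k)$ on $[s_k,s_{k+1})$ and let $\zeta'$ approximate $\zeta$ within $\sigma$. Then $\lambda'\zeta'$ is a step multiplier and $\norm{\lambda\zeta-\lambda'\zeta'}_{L^1}\le M\Lambda\delta+\Lambda\sigma$. For (iii), approximate the continuous function $\xi[w^{s_k}]$ on $[s_k,s_{k+1})$ within $\delta$ by a step function whose choice depends only on $w^{s_k}$. This gives a step multiplier within $(C+1)\delta$ of $\xi$.
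\end{proof}

\subsection{The averaging condition and the dual estimate}
The last part of our hypothesis says that two trajectories can separate only if the difference of their forcing terms correlates with something predictable.

\medskip
\HA: (iv) For all $(t_0,x_0)\in[0,T)\times\Omega$, $R>0$, and $\eta>0$, there is a multiplier $\zeta$ on $\cU_R\times\cU_R$ such that
\[
\norm{x^f-x^g}_T\le\eta+\int_{t_0}^T(f-g,\zeta[f,g])\,ds\qquad\text{for all }f,g\in\cU_R.
\]

No bound on $\zeta$ is required. Since $|f-g|\le2R$, one can always take $\zeta$ to be a step multiplier. We shall also refer to the following energy condition, which is not a standing hypothesis.

\medskip
\HE: For every $R>0$, there is a $k_R\ge0$ with the following property. Let $\norm{x_0}_{t_0},\norm{y_0}_{t_0}\le R$. To each pair $f,g\in\cU_R$ one can assign a function $\kappa\ge0$ with $\int_{t_0}^T\kappa\,ds\le k_R$, such that $\kappa|_{(t_0,t)}$ depends only on $(f^t,g^t)$ and $\xi:=x^{t_0,x_0,f}-x^{t_0,y_0,g}$ satisfies
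\begin{equation}\label{E:energy}
|\xi(t)|^2-|\xi(s)|^2\le2\int_s^t\bigl[(f-g,\xi)+\kappa|\xi|^2\bigr]dr,\qquad t_0\le s\le t\le T.
\end{equation}

\begin{proposition}[Dual estimate]\label{P:dual}
Assume either \HA, or \HA\textup{(i),\,(ii)} and \HE. For every $R>0$, there is an $M\ge1$ with the following property. Given $t_0<T$, $\eta>0$, and $x_0,y_0\in\Omega$ with $\norm{x_0}_{t_0},\norm{y_0}_{t_0}\le R$, there is a multiplier $\zeta$ on $\cU_R\times\cU_R$ with $|\zeta|\le M$ such that $x=x^{t_0,x_0,f}$ and $y=x^{t_0,y_0,g}$ satisfy
\begin{equation}\label{E:dual}
\norm{x-y}_t\le M\norm{x_0-y_0}_{t_0}+\eta+\int_{t_0}^t(f-g,\zeta[f,g])\,ds
\end{equation}
for all $f,g\in\cU_R$ and $t\in[t_0,T]$. In the second case, $\zeta[f,g](s)$ can be taken to be a non-negative multiple of $x(s)-y(s)$, and all of \HA{} holds.
\end{proposition}

\begin{proof}
\textit{Case 1: \HA{} holds.} Put $M:=C_{3R}$. Let $\zeta^0$ be a step multiplier as in (iv) for $(t_0,x_0)$, $3R$, and $\eta$. Given $f,g\in\cU_R$, we construct $\zeta$ and a correction $k$ step by step, feeding the input $(f,g+k)$ to $\zeta^0$. Consider an interval on which $\zeta^0$ has the value $z$. If $|z|\le M$, put $k:=0$ and $\zeta:=z$. If $|z|>M$, put
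\[
\nu:=z/|z|,\qquad a:=(f-g,\nu),\qquad k:=a^+\nu,\qquad\zeta:=M\nu.
\]
Then $|g+k|\le3R$. The map $\zeta$ is a step multiplier, because $k^{\tau_i}$ is determined by $(f^{\tau_i},g^{\tau_i})$. Moreover,
\[
(f-g-k,z)+M|k|\le(f-g,\zeta).
\]
This is trivial if $|z|\le M$, and otherwise it reads $-|z|a^-+Ma^+\le Ma$. Let $\tilde y:=x^{t_0,x_0,g+k}$. We estimate $x-\tilde y$ by (iv) and $\tilde y-y$ by (iii) and obtain
\[
\norm{x-y}_T\le\eta+M\norm{x_0-y_0}_{t_0}+\int_{t_0}^T\bigl[(f-g-k,\zeta^0)+M|k|\bigr]ds.
\]
This gives \eqref{E:dual} for $t=T$. For $t<T$, apply the result to $(f^t,g^t)$, which changes neither the trajectories nor $\zeta$ before time $t$.

\textit{Case 2: \HA\textup{(i),\,(ii)} and \HE{} hold.} Put $M:=2\exp(k_R)$, $\xi:=x-y$, and
\[
d(t):=\max\Bigl\{\norm{\xi}_t,\frac\eta M\Bigr\},\qquad
\Phi:=d+\frac{|\xi|^2}{d},\qquad
\alpha(t):=\exp\Bigl(k_R-\int_{t_0}^t\kappa\,ds\Bigr).
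\]
By \eqref{E:energy}, the continuous function $|\xi|^2$ has bounded variation on $[t_0,T]$. The function $d$ is continuous, non-decreasing, and locally constant where $|\xi|<d$. Therefore, in the sense of measures,
\[
\mathrm d\Phi=\Bigl(1-\frac{|\xi|^2}{d^2}\Bigr)\mathrm dd+\frac{\mathrm d|\xi|^2}{d}
=\frac{\mathrm d|\xi|^2}{d}\le\Bigl[\Bigl(f-g,\frac{2\xi}{d}\Bigr)+\kappa\Phi\Bigr]\mathrm dt,
\]
where we used $2|\xi|^2/d\le\Phi$. With $\zeta:=2\alpha\xi/d$, we get $|\zeta|\le M$ and $\mathrm d(\alpha\Phi)\le(f-g,\zeta)\,\mathrm dt$. Since $\norm{\xi}_t\le\alpha(t)\Phi(t)$ and $\alpha(t_0)\Phi(t_0)\le Md(t_0)$, inequality \eqref{E:dual} follows. It implies (iii) with $C_R=M$. By (iii) and Lemma~\ref{L:multiplier}(iii), $\xi$ is a multiplier, and it is bounded by \HA(ii). Since $2\alpha/d$ is bounded and non-increasing, $\zeta$ is a multiplier by Lemma~\ref{L:multiplier}(ii). Taking $x_0=y_0$ gives (iv).
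\end{proof}

\subsection{Examples}
For a Gelfand triple $V\subseteq H\subseteq V^*$ with $V$ separable and reflexive, and for $p\ge2$ and $1/p+1/q=1$, let $W_{pq}(t_0,T)$ be the space of all $x\in L^p(t_0,T;V)$ with $x'\in L^q(t_0,T;V^*)$. We never assume that the embedding is compact unless we say so. The next result is proved in Appendix~\ref{A:examples}.

\begin{proposition}\label{P:examples}
Hypothesis \HA{} holds in each of the following cases. In cases \textup{(a)} and \textup{(b)}, \HE{} holds as well.

\textup{(a)} $A:[0,T]\times V\to V^*$ is such that \eqref{E:EE} has a solution in $W_{pq}(t_0,T)$ for all initial data and all bounded $f$. Moreover, there are $c>0$, a non-negative $a\in L^1(0,T)$, and a non-decreasing function $b\ge0$ such that, for a.e.\ $t$ and all $v,\tilde v\in V$,
\begin{align*}
\langle A(t,v),v\rangle&\ge c\norm{v}_V^p-a(t)(1+|v|^2),\\
\langle A(t,v)-A(t,\tilde v),v-\tilde v\rangle&\ge-\bigl[a(t)+b(|v|+|\tilde v|)(\norm{v}_V^p+\norm{\tilde v}_V^p)\bigr]|v-\tilde v|^2.
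\end{align*}

\textup{(b)} $A$ is a possibly multivalued maximal monotone operator in $H$, $D$ is the closure of its domain, and \eqref{E:EE} is solved in the weak sense of \cite{Brezis}.

\textup{(c)} $-A$ generates a $C_0$-semigroup on $H$ and \eqref{E:EE} is solved in the mild sense.

\textup{(d)} \HA\textup{(i)--(iii)} hold, and $x^{f_n}\to x^f$ uniformly whenever $f_n\in\cU_R$ converges to $f$ weakly in $L^2(t_0,T;H)$.
\end{proposition}

The assumptions on $A$ in \cite{BK,BGK} are the following.

\medskip
\HM: The maps $t\mapsto\langle A(t,v),\tilde v\rangle$ are measurable. There are $a_1\in L^q(0,T)$, $c_1\ge0$, and $c_2>0$ such that, for a.e.\ $t$, the operator $A(t,\cdot)$ is monotone and hemicontinuous, $\norm{A(t,v)}_{V^*}\le a_1(t)+c_1\norm{v}_V^{p-1}$, and $\langle A(t,v),v\rangle\ge c_2\norm{v}_V^p$.
\medskip

Under \HM, problem \eqref{E:EE} is solvable in $W_{pq}(t_0,T)$ without any compactness \cite[Theorem~30.A]{Zeidler}. So (a) applies with $a=b=0$. Case (a) also contains the two-dimensional Navier--Stokes equations; see \cite[Section~5.1]{LR} for solvability under local monotonicity. In case (c), $A$ need not become monotone after a shift and a change of the inner product \cite{Chernoff}.

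\section{Path-dependent Hamilton-Jacobi equations}\label{S:PPDE}

An \emph{Osgood function} is a continuous non-decreasing $\rho:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $\int_0^1dr/\rho(r)=\infty$. An \emph{integrable modulus} is a function $m:[0,T]\times[0,\infty)\to[0,\infty)$ that is integrable in its first variable, is non-decreasing in its second, and satisfies $\int_0^Tm(t,r)\,dt\to0$ as $r\downarrow0$.

\medskip
\Hh: The function $h:\Omega\to\R$ is bounded and uniformly continuous on each trajectory space.

\medskip
\HF: (i) The function $F:[0,T]\times\Omega\times H\to\R$ is non-anticipating, and $F(\cdot,x,z)$ is integrable for all $x$ and $z$.

(ii) There is an $L_0\ge0$ such that $|F(t,x,z)-F(t,x,\tilde z)|\le L_0(1+\norm{x}_t)|z-\tilde z|$ for all arguments.

(iii) For each trajectory space $\cX^L(t_0,x_0)$, there are an Osgood function $\rho$ and an integrable modulus $m$ such that
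\begin{equation}\label{E:HF3}
F(t,x,z)-F(t,y,z)\le m\bigl(t,\ |z|\,\rho(\norm{x-y}_t)+\norm{x-y}_t\bigr)
\end{equation}
for all $t\in[t_0,T]$, $x,y\in\cX^L(t_0,x_0)$, and $z\in H$. If \HE{} holds, then \eqref{E:HF3} is required only for $z=\lambda(x(t)-y(t))$ with $\lambda\ge0$.
\medskip

The structure condition of \cite{BGK}, which is weaker than that of \cite{BK}, is the second version of (iii) with $\rho(r)=r$ and $m$ independent of $t$.

Given $(t_0,x_0)$, a forcing term $f$, and a bounded measurable function $z$, put
\[
I_{t_0}^t(f,z):=\int_{t_0}^t\bigl[F(s,x^f,z(s))-(f(s),z(s))\bigr]ds.
\]

\begin{definition}\label{D:minimax}
Let $L\ge0$ and let $u:[0,T]\times\Omega\to\R$ be non-anticipating. We call $u$ a \emph{minimax $L$-subsolution} of \eqref{E:TVP} if $u(T,\cdot)\le h$ and
\[
u(t_0,x_0)\le\sup_{f\in\cU^L(t_0,x_0)}\bigl[u(t,x^f)+I_{t_0}^t(f,z)\bigr]
\]
for all $0\le t_0<t\le T$, $x_0\in\Omega$, and $z\in H$. We call $u$ a \emph{minimax $L$-supersolution} if $u(T,\cdot)\ge h$ and, for the same arguments,
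\[
u(t_0,x_0)\ge\inf_{f\in\cU^L(t_0,x_0)}\bigl[u(t,x^f)+I_{t_0}^t(f,z)\bigr].
\]
A \emph{minimax $L$-solution} is a function with both properties. When $L$ is omitted, the property is meant to hold for some $L$.
\end{definition}

These are the real-valued ``improper'' semisolutions of \cite[Definition~5.1]{BK}. Each property persists when $L$ is increased. Also, $u$ is a supersolution for $(F,h)$ if and only if $-u$ is a subsolution for $(-F(t,x,-z),-h)$.

\begin{remark}\label{R:domains}
Our arguments about a point $(t_0,x_0)$ use only the values of $u$ on $[t_0,T]\times\cX^L(t_0,x_0)$. They therefore apply on any subset of $\Omega$ that contains $\cX^L(t,x)$ for all $t$ whenever it contains $x$. The domains in \cite[Theorems~5.7 and~5.8]{BK} are of this kind.
\end{remark}

\section{Comparison}\label{S:comparison}

In this section we assume \HA, \HF, and \Hh. With stability in mind, we also consider data $(F_j,h_j)$, $j=1,2$, about which we assume only that $F_j$ satisfies \HF(i),\,(ii). We let $u$ be a minimax $L$-subsolution for $(F_1,h_1)$ and $v$ a minimax $L$-supersolution for $(F_2,h_2)$.

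\begin{lemma}[Doubling]\label{L:doubling}
Let $t_0<T$ and let $z$ be a multiplier on $W:=\cU^L(t_0,x_0)\times\cU^L(t_0,y_0)$. Write $x=x^{t_0,x_0,f}$, $y=x^{t_0,y_0,g}$, and $z=z[f,g]$. Then
\begin{multline*}
u(t_0,x_0)-v(t_0,y_0)\le\sup_{(f,g)\in W}\Bigl\{h_1(x)-h_2(y)\\
+\int_{t_0}^T\bigl[F_1(s,x,z)-F_2(s,y,z)-(f-g,z)\bigr]ds\Bigr\}.
\end{multline*}
\end{lemma}

\begin{proof}
The expression in braces is Lipschitz in $z\in L^1$, uniformly on $W$. So we may assume that $z$ is a step multiplier. Let $\sigma>0$ and build $(f,g)$ step by step. By Definition~\ref{D:minimax}, we can choose $f$ and $g$ on $(\tau_i,\tau_{i+1})$ so that
\begin{align*}
u(\tau_i,x)&\le u(\tau_{i+1},x)+\int_{\tau_i}^{\tau_{i+1}}[F_1(s,x,z_i)-(f,z_i)]\,ds+2^{-i}\sigma,\\
v(\tau_i,y)&\ge v(\tau_{i+1},y)+\int_{\tau_i}^{\tau_{i+1}}[F_2(s,y,z_i)-(g,z_i)]\,ds-2^{-i}\sigma.
\end{align*}
Later choices do not affect these inequalities, since all functions in them are non-anticipating. Subtract, sum over $i$, use the terminal conditions, and let $\sigma\downarrow0$.
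\end{proof}

For a trajectory space $\cK=\cX^L(t_*,x_*)$, a number $N>0$, and data $(\tilde F,\tilde h)$, put
\[
\Delta_{\cK,N}(\tilde F,\tilde h):=\sup_{x\in\cK}\Bigl[|\tilde h(x)-h(x)|+\int_{t_*}^T\sup_{|z|\le N}|\tilde F(t,x,z)-F(t,x,z)|\,dt\Bigr].
\]

\begin{theorem}[Comparison I]\label{T:comp1}
Let $\cK=\cX^L(t_*,x_*)$ and $\eps>0$. There are $\gamma>0$ and $N>0$, independent of $u$, $v$, and $(F_j,h_j)$, such that
\[
u(t_0,x_0)-v(t_0,y_0)\le2\eps+\Delta_{\cK,N}(F_1,h_1)+\Delta_{\cK,N}(F_2,h_2)
\]
for all $t_0\in[t_*,T]$ and all $x_0,y_0\in\cK$ with $\norm{x_0-y_0}_{t_0}\le\gamma$.
\end{theorem}

\begin{proof}
\textit{Step 1: constants.} Put $R:=(1+L)(1+\sup_{x\in\cK}\norm{x}_T)$. By \eqref{E:nested}, $R$ bounds all paths and forcing terms that occur below. Take $M$ from Proposition~\ref{P:dual}, and take $\rho$ and $m$ from \HF(iii) for $\cK$. Let $\omega$ be the modulus of continuity of $h$ on $\cK$. Choose $\theta\in(0,1)$ with
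\begin{equation}\label{E:theta}
\omega(\theta)+\int_0^Tm(s,(M+1)\theta)\,ds\le\eps.
\end{equation}
By the Osgood condition, there is a $\delta\in(0,\theta)$ with
\begin{equation}\label{E:delta}
\theta\int_\delta^\theta\frac{dr}{\rho(r)}\ge\omega(2R)+\int_0^Tm(s,M+2R)\,ds.
\end{equation}
Put $\Lambda:=\theta/\rho(\delta)$, $\beta:=\min\{\delta,\eps/\Lambda\}$, $\gamma:=\beta/(2M)$, and $N:=M\Lambda$. For $t_0=T$, the assertion follows from $\omega(\gamma)\le\eps$. Let $t_0<T$.

\textit{Step 2: the multiplier.} Take $\zeta$ from Proposition~\ref{P:dual} with $\eta=\beta/2$. In the notation of Lemma~\ref{L:doubling}, put
\[
d(t):=\norm{x-y}_t,\qquad\lambda(t):=\frac{\theta}{\rho(d(t)\vee\delta)},\qquad z:=\lambda\zeta.
\]
The function $\lambda$ is continuous, non-increasing, and at most $\Lambda$. By Lemma~\ref{L:multiplier}(ii), $z$ is a multiplier. It satisfies $|z|\le N$ and $|z|\rho(d)\le M\theta$. If \HE{} holds, then $z(s)$ is a non-negative multiple of $x(s)-y(s)$. In either case, \HF(iii) yields
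\begin{equation}\label{E:Fdiff}
F(s,x,z(s))-F(s,y,z(s))\le m(s,M\theta+d(T)).
\end{equation}

By \eqref{E:dual}, the function $a(t):=\beta+\int_{t_0}^t(f-g,\zeta)\,ds-d(t)$ is non-negative. It is continuous, has bounded variation, and satisfies $a(t_0)\le\beta$. Hence
\[
\int_{t_0}^T\lambda\,\mathrm da=\lambda(T)a(T)-\lambda(t_0)a(t_0)-\int_{t_0}^Ta\,\mathrm d\lambda\ge-\Lambda\beta\ge-\eps.
\]
Since $d(t_0)\le\delta$, it follows that
\begin{equation}\label{E:gain}
\int_{t_0}^T(f-g,z)\,ds\ge\int_{d(t_0)}^{d(T)}\frac{\theta\,dr}{\rho(r\vee\delta)}-\eps\ge\theta\int_\delta^{d(T)\vee\delta}\frac{dr}{\rho(r)}-\eps.
\end{equation}

\textit{Step 3: conclusion.} In Lemma~\ref{L:doubling}, replace both pairs $(F_j,h_j)$ by $(F,h)$. This costs at most $\Delta_{\cK,N}(F_1,h_1)+\Delta_{\cK,N}(F_2,h_2)$. By \eqref{E:Fdiff} and \eqref{E:gain}, the expression in braces is then at most
\[
\eps+\Bigl[\omega(d(T))+\int_0^Tm(s,M\theta+d(T))\,ds-\theta\int_\delta^{d(T)\vee\delta}\frac{dr}{\rho(r)}\Bigr].
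\]
If $d(T)\le\theta$, the bracket is at most $\eps$ by \eqref{E:theta}. If $\theta<d(T)\le2R$, it is at most $0$ by \eqref{E:delta}.
\end{proof}

Taking $(F_j,h_j)=(F,h)$, a common $L$, $\cK=\cX^L(t_0,x_0)$, and equal initial paths, we obtain a comparison principle that requires no semicontinuity.

\begin{theorem}[Comparison II]\label{T:comp2}
If $u$ is a minimax subsolution and $v$ is a minimax supersolution of \eqref{E:TVP}, then $u\le v$.
\end{theorem}

\section{Existence and uniqueness}\label{S:existence}

For $L\ge L_0$, define $u^L(T,\cdot):=h$ and, for $t_0<T$,
\begin{equation}\label{E:formula}
u^L(t_0,x_0):=\inf_\zeta\ \sup_{f\in\cU^L(t_0,x_0)}\bigl[h(x^f)+I_{t_0}^T(f,\zeta[f])\bigr],
\end{equation}
where $\zeta$ ranges over the step multipliers on $\cU^L(t_0,x_0)$.

\begin{proposition}\label{P:existence}
Assume \HA\textup{(i)--(iii)} and \HF\textup{(i),\,(ii)}, and let $L\ge L_0$. Suppose that $x\mapsto|h(x)|+\int_{t_0}^T|F(s,x,0)|\,ds$ is bounded on each set $\cX^L(t_0,x_0)$. Then $u^L$ is a minimax $L$-solution of \eqref{E:TVP}.
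\end{proposition}

\begin{proof}
By \HA(i), $u^L$ is non-anticipating. The choice $\zeta=0$ shows that $u^L<\infty$. Fix $t_0<t\le T$, $x_0\in\Omega$, and $z\in H$. Write $J(\zeta)$ for the supremum in \eqref{E:formula}.

\textit{Supersolution property.} Given a step multiplier $\zeta$, build $f$ step by step. On $(\tau_i,\tau_{i+1})$, use Lemma~\ref{L:feedback} to arrange that
\[
f(s)=L(1+\norm{x^f}_s)\frac{z-z_i}{|z-z_i|},
\]
with $f=0$ if $z=z_i$. By \HF(ii), $F(s,x^f,z)-F(s,x^f,z_i)\le(f(s),z-z_i)$ on this interval. Hence
\begin{equation}\label{E:common}
I_{t_0}^t(f,z)\le I_{t_0}^t(f,\zeta[f]).
\end{equation}
We claim that
\begin{equation}\label{E:Jlower}
J(\zeta)\ge u^L(t,x^f)+I_{t_0}^t(f,z).
\end{equation}
For $t=T$, this is immediate from \eqref{E:common}. Let $t<T$. For $g\in\cU^L(t,x^f)$, the function $\zeta[f\oplus_tg]$ equals $\zeta[f]$ on $[t_0,t)$. Its restriction to $[t,T]$, as a function of $g$, is a step multiplier on $\cU^L(t,x^f)$. Restricting the supremum in $J(\zeta)$ to the inputs $f\oplus_tg$ and using \eqref{E:common}, we get \eqref{E:Jlower}.

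With $t=T$ and $z=0$, \eqref{E:Jlower} bounds $J(\zeta)$ from below independently of $\zeta$. So $u^L$ is real-valued. Taking the infimum over $\zeta$ in \eqref{E:Jlower} gives the supersolution inequality.

\textit{Subsolution property.} For $t=T$, take $\zeta\equiv z$. Let $t<T$ and $\eps>0$. For each history $x|_{[0,t]}$, choose a step multiplier that is $\eps$-optimal for $u^L(t,x)$. Let $\zeta[f]$ equal $z$ on $[t_0,t)$ and then follow the step multiplier chosen for $x^f|_{[0,t]}$. This defines a step multiplier on $\cU^L(t_0,x_0)$, and
\[
u^L(t_0,x_0)\le J(\zeta)\le\sup_{f\in\cU^L(t_0,x_0)}\bigl[I_{t_0}^t(f,z)+u^L(t,x^f)\bigr]+\eps.\qedhere
\]
\end{proof}

\begin{theorem}[Existence and uniqueness]\label{T:main}
Assume \HA, \HF, and \Hh.

\textup{(i)} Problem \eqref{E:TVP} has exactly one minimax solution $u$. It is a minimax $L_0$-solution, and it is given by \eqref{E:formula} for every $L\ge L_0$.

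\textup{(ii)} The function $u$ is uniformly $\mathbf d_\infty$-continuous on each set $[t_*,T]\times\cX^L(t_*,x_*)$.

\textup{(iii)} For all $(t_0,x_0,z)\in[0,T)\times\Omega\times H$ and $\eps>0$, there is an $f\in\cU^{L_0}(t_0,x_0)$ such that
\begin{equation}\label{E:char}
\bigl|u(t,x^f)-u(t_0,x_0)+I_{t_0}^t(f,z)\bigr|\le\eps\qquad\text{for all }t\in[t_0,T].
\end{equation}
\end{theorem}

\begin{proof}
Let $\cK=\cX^L(t_*,x_*)$, where we may assume that $L\ge L_0$. Take $R$ and $m$ as in the proof of Theorem~\ref{T:comp1} and fix $\bar x\in\cK$. By \eqref{E:HF3} with $z=0$,
\begin{equation}\label{E:F0}
|F(s,x,0)|\le\mu(s):=|F(s,\bar x,0)|+m(s,2R),\qquad x\in\cK,\ s\ge t_*,
\end{equation}
and $\mu$ is integrable.

(i) By \eqref{E:F0} and \Hh, Proposition~\ref{P:existence} applies. Uniqueness follows from Theorem~\ref{T:comp2}.

(ii) Let $\eps>0$. By Theorem~\ref{T:comp1} with $v=u$, we have $|u(t,x)-u(t,y)|\le2\eps$ whenever $t\ge t_*$, $x,y\in\cK$, and $\norm{x-y}_t\le\gamma$. Now let $x\in\cK$ and $t_*\le s<t$ with $2RC_R(t-s)\le\gamma$. By \eqref{E:nested} and \HA(iii), every $y\in\cX^L(s,x)$ belongs to $\cK$ and satisfies $\norm{x-y}_t\le\gamma$. Definition~\ref{D:minimax} with $z=0$ therefore gives
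\[
|u(s,x)-u(t,x)|\le2\eps+\int_s^t\mu\,dr.
\]
Since $\norm{x-y}_s\le\mathbf d_\infty((t,x),(s,y))$ for $s\le t$, these two estimates prove (ii).

(iii) Put $Q_f(t):=u(t,x^f)-u(t_0,x_0)+I_{t_0}^t(f,z)$. By (ii), \eqref{E:F0}, and \HF(ii), the functions $Q_f$ with $f\in\cU^{L_0}(t_0,x_0)$ are uniformly equicontinuous; here we use the time estimate just proved. Choose $t_0<\dots<t_n=T$ such that each $Q_f$ oscillates by at most $\eps/3$ on each $[t_i,t_{i+1}]$. We define $f$ on these intervals successively. If $Q_f(t_i)\ge0$, use the supersolution property to obtain $Q_f(t_{i+1})\le Q_f(t_i)+\eps/(3n)$. In this case $Q_f(t_{i+1})\ge-\eps/3$ holds automatically. If $Q_f(t_i)<0$, use the subsolution property in the same way. By induction, $|Q_f(t_i)|\le\eps/3+i\eps/(3n)$, and \eqref{E:char} follows.
\end{proof}

\begin{remark}\label{R:recover}
Theorem~\ref{T:main} contains \cite[Theorem~5.8]{BK} and \cite[Theorem~3.1]{BGK}. Indeed, assume \HM, a compact embedding, and continuity of $F$ and $h$. Every sequence in $\cU^L(t_0,x_0)$ then has a subsequence along which $f_n\to f\in\cU^L(t_0,x_0)$ weakly in $L^2$ and $x^{f_n}\to x^f$ uniformly \cite[Lemmas~A.2 and~A.3]{BK}. So \Hh{} holds, and we may pass to the limit $\eps\downarrow0$ in \eqref{E:char}. Together with (ii), this shows that $u$ is a minimax solution in the sense of those papers. Conversely, their solutions clearly satisfy Definition~\ref{D:minimax}.
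\end{remark}

\section{Stability}\label{S:stability}

\begin{theorem}\label{T:stability}
Assume \HA, \HF, and \Hh, and let $u$ be the minimax solution of \eqref{E:TVP}. Let $L\ge L_0$ and $\cK=\cX^L(t_*,x_*)$. For each $n$, let $u_n$ be a minimax $L$-solution for data $(F_n,h_n)$, where $F_n$ satisfies \HF\textup{(i),\,(ii)}. If $\Delta_{\cK,N}(F_n,h_n)\to0$ for every $N$, then $u_n\to u$ uniformly on $[t_*,T]\times\cK$.
\end{theorem}

\begin{proof}
Let $\eps>0$ and apply Theorem~\ref{T:comp1} to the pairs $(u_n,u)$ and $(u,u_n)$. This gives $|u_n-u|\le2\eps+\Delta_{\cK,N}(F_n,h_n)$ on $[t_*,T]\times\cK$, with $N$ independent of $n$.
\end{proof}

\begin{remark}
The approximating data need not satisfy \HF(iii) or \Hh. Under \HE, the proof evaluates $F_n$ only at vectors $\lambda(x(t)-y(t))$ with $x,y\in\cK$ and $\lambda$ bounded in terms of $\eps$. If $\cK$ is compact, as in \cite{BK}, the balls $\{|z|\le N\}$ can therefore be replaced by compact subsets of $H$.
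\end{remark}

\section{Optimal control and sharpness of the hypotheses}\label{S:sharp}

In this section we assume \HA(i)--(iii). Let $E(t,x)$ be non-empty subsets of the ball of radius $L(1+\norm{x}_t)$ in $H$ that depend on $(t,x)$ in a non-anticipating way. Call $f$ \emph{feasible} for $(t_0,x_0)$ if $f(s)\in E(s,x^f)$ a.e. Put
\[
F(t,x,z):=\sup_{a\in E(t,x)}(a,z),\qquad v(t_0,x_0):=\sup\{h(x^f):\ f\text{ feasible}\}.
\]

\begin{lemma}\label{L:control}
Let $F$ satisfy \HF\textup{(i)} and let $h$ be bounded on trajectory spaces. Suppose that, for all $(t_0,x_0,z)$, some feasible $f$ satisfies $(f(s),z)=F(s,x^f,z)$ a.e. Then the value function $v$ is a minimax $L$-solution of \eqref{E:TVP}.
\end{lemma}

\begin{proof}
Every feasible $f$ satisfies $h(x^f)\le v(t,x^f)\le v(t_0,x_0)$ and $I_{t_0}^t(f,z)\ge0$. Nearly optimal $f$ therefore give the subsolution inequality. The $f$ in the hypothesis has $I_{t_0}^t(f,z)=0$ and gives the supersolution inequality.
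\end{proof}

\subsection{The averaging condition}
By $A\oplus A$ we mean the system on $H\times H$ formed by two uncoupled copies of \eqref{E:EE}. It inherits \HA(i)--(iii).

\begin{theorem}\label{T:necessity}
The following statements are equivalent.

\textup{(a)} $A$ satisfies \HA\textup{(iv)}.

\textup{(b)} For all data on $H\times H$ that satisfy \HF{} and \Hh, problem \eqref{E:TVP} for $A\oplus A$ has exactly one minimax solution.
\end{theorem}

\begin{proof}
Assume (a). Using one multiplier for each component, we see that $A\oplus A$ satisfies (iv). So (b) follows from Theorem~\ref{T:main}.

Assume (b) and fix $(t_0,x_0)$, $R$, and $\eta$. Take $L:=2R$ and
\[
E:=\{(a,a):|a|\le R\},\qquad F(z_1,z_2)=R|z_1+z_2|,\qquad h(x,y):=\norm{x-y}_T.
\]
These data satisfy \HF{} and \Hh. The value function vanishes at $(t_0,(x_0,x_0))$, because both components receive the same forcing. By Lemma~\ref{L:control}, Proposition~\ref{P:existence}, and uniqueness, $u^L$ vanishes there too. Hence there is a step multiplier $(\zeta_1,\zeta_2)$ such that, for all $f,g\in\cU_R$,
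\begin{align*}
\norm{x^f-x^g}_T&\le\eta+\int_{t_0}^T\bigl[(f,\zeta_1)+(g,\zeta_2)-R|\zeta_1+\zeta_2|\bigr]ds\\
&\le\eta+\int_{t_0}^T(f-g,\zeta_1)\,ds.\qedhere
\end{align*}
\end{proof}

\subsection{The Osgood condition}

\begin{proposition}\label{P:osgood}
Let $\rho$ be a concave modulus of continuity with $\int_0^1dr/\rho(r)<\infty$. Let $V=H=\R$ and let $A$ be the identity. There are data that satisfy \Hh, \HF\textup{(i),\,(ii)}, and \eqref{E:HF3} with this $\rho$, and for which \eqref{E:TVP} has two minimax solutions.
\end{proposition}

\begin{proof}
Take $E(t,x):=\{x(t)+\rho(|x(t)|)\}$ and $h(x):=x(T)$. By concavity, $\rho$ is subadditive, grows at most linearly, and satisfies $r\le C\rho(r)$ on bounded intervals. So $F$ has the stated properties. The feasible trajectories are the solutions of $x'=\rho(|x|)$, and they exist for all initial data. Since $F$ is odd in $z$, Lemma~\ref{L:control} applied to $h$ and to $-h$ shows that both the supremum and the infimum of $x(T)$ over these trajectories are minimax solutions. At $(0,0)$ the infimum is $0$. The supremum is positive, because $\int_0^{x(t)}dr/\rho(r)=t$ defines a solution.
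\end{proof}

\subsection{What is lost without compactness}
The definition in \cite{BK,BGK} asks for \eqref{E:char} with $\eps=0$. This cannot be expected unless the trajectory spaces are relatively compact.

\begin{proposition}\label{P:exact}
Assume \HA{} and suppose that $\cX^L(t_0,x_0)$ is not relatively compact. There are an $F$ satisfying \HF{} and a Lipschitz function $h$ such that the minimax solution $u$ satisfies $u(t_0,x_0)>u(T,x^f)+I_{t_0}^T(f,0)$ for every bounded $f$.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a sequence in $\cX^L(t_0,x_0)$ without a convergent subsequence. Put
\[
h(x):=-\inf_n\bigl(n^{-1}+\norm{x-x_n}_T\bigr),\qquad F(t,x,z):=L(1+\norm{x}_t)|z|.
\]
Then $h<0$ everywhere and $I_{t_0}^T(f,0)=0$. By Lemmas~\ref{L:feedback} and~\ref{L:control} and by uniqueness, $u(t_0,x_0)=\sup_{\cX^L(t_0,x_0)}h=0$.
\end{proof}

The identity on $V=H=\ell^2$ satisfies \HM, and Proposition~\ref{P:exact} applies to it for all $L>0$ and $t_0<T$. The same operator shows that uniform continuity in \Hh{} cannot be weakened to continuity.

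\begin{proposition}\label{P:continuous}
Let $A$ be the identity on $V=H=\ell^2$ and let $F(t,x,z)=|z|$. There is a bounded continuous $h$ for which \eqref{E:TVP} has at least two minimax solutions, and $t\mapsto u(t,0)$ is discontinuous for every minimax solution $u$.
\end{proposition}

\begin{proof}
With $|f|\le1$, the points that can be reached at time $T$ from $(t,0)$ form the closed ball of radius $r(t):=1-\exp(t-T)$. Fix $t_*\in(0,T)$ and let $(e_n)$ be the standard basis. Put
\[
c_n:=(r(t_*)+n^{-1})e_n,\qquad h_n(x):=(1-n|x(T)-c_n|)^+,\qquad h:=\sup_nh_n.
\]
The supports of the $h_n$ form a locally finite family, so $h$ is continuous. Also, $h(x)=0$ if $|x(T)|\le r(t_*)$.

Let $u$ be a minimax solution. It is a supersolution for each Lipschitz datum $h_n$. By Theorem~\ref{T:comp2} and Lemma~\ref{L:control}, $u(t,0)\ge1$ for $t<t_*$. For $t>t_*$, $u$ is a subsolution for the Lipschitz datum $(|x(T)|-r(t))^+/(r(t_*)-r(t))\ge h(x)$. The same two results give $u(t,0)\le0$. So $u(\cdot,0)$ is discontinuous at $t_*$.

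The value function $v$ is a minimax solution with $v(t_*,0)=0$. By Proposition~\ref{P:existence}, the function $u^L$ with $L=2$ is also a minimax solution. Let $\zeta$ be a step multiplier at $(t_*,0)$ with first step $(z_0,\tau_1)$. Put
\[
f_n:=(1+\sigma_n\mathbf 1_{(t_*,\tau_1)})e_n,\qquad\sigma_n:=\frac{1}{n(r(t_*)-r(\tau_1))}.
\]
For large $n$ we have $|f_n|\le2$, $x^{f_n}(T)=c_n$, and $I_{t_*}^T(f_n,\zeta[f_n])\ge-\sigma_nT|z_0|$. Hence $u^L(t_*,0)\ge1$, and $u^L\ne v$.
\end{proof}

\appendix

\section{Properties of evolution equations}\label{A:examples}

\begin{proof}[Proof of Proposition~\ref{P:examples}]
(a) The space $W_{pq}(t_0,T)$ embeds into $C([t_0,T],H)$, and $\frac{d}{dt}|x|^2=2\langle x',x\rangle$ for its elements \cite[Proposition~23.23]{Zeidler}. So every solution of \eqref{E:EE} satisfies
\[
\tfrac12\tfrac{d}{dt}|x|^2+c\norm{x}_V^p\le a(1+|x|^2)+|f||x|.
\]
For $\psi:=(1+|x|^2)^{1/2}$, this gives $\psi'\le a\psi+|f|$, and \HA(ii) follows. Integrating the same inequality then yields
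\begin{equation}\label{E:Vbound}
\int_{t_0}^T\norm{x(s)}_V^p\,ds\le C(R)\qquad\text{if }\norm{x_0}_{t_0}\le R,\ f\in\cU_R.
\end{equation}
Any two solutions $x$ and $y$ satisfy \eqref{E:energy} with $\kappa=a+b(|x|+|y|)(\norm{x}_V^p+\norm{y}_V^p)$. By \eqref{E:Vbound}, $\int\kappa\,ds$ is bounded in terms of $R$. Gronwall's inequality shows that solutions are unique and that their restrictions to $[0,t]$ depend only on the data up to time $t$. Thus \HA(i) and \HE{} hold, and Proposition~\ref{P:dual} gives the rest.

(b) For every initial value in $D$ and every integrable $f$, there is a unique weak solution \cite[Th\'eor\`eme~3.4]{Brezis}. By definition, it is a uniform limit of strong solutions whose forcing terms converge to $f$ in $L^1$. Strong solutions satisfy \eqref{E:energy} with $\kappa=0$, so weak solutions do too. This gives \HA(i) and \HE. It also gives $|\xi(t)|\le|\xi(t_0)|+\int_{t_0}^t|f-g|\,ds$. To obtain \HA(ii), compare with a constant solution $v$ whose forcing term is a fixed element of $Av$. Now apply Proposition~\ref{P:dual}.

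(c) Let $S$ be the semigroup and let $C$ bound its norm on $[0,T]$. Parts (i)--(iii) of \HA{} follow from the variation of constants formula. To prove (iv), let $f,g\in\cU_R$ and $\xi:=x^f-x^g$. For each point $\tau$ of a grid of mesh $\delta$ in $[t_0,T]$, put
\[
P_\tau(t):=\int_{t_0}^{t\wedge\tau}S(\tau-s)(f-g)(s)\,ds,\qquad
\zeta_\tau(t):=\mathbf 1_{[t_0,\tau)}(t)\,S(\tau-t\wedge\tau)^*P_\tau(t).
\]
The adjoint semigroup is strongly continuous, so $\zeta_\tau$ is a multiplier by Lemma~\ref{L:multiplier}(iii) and~(ii). Moreover,
\[
\int_{t_0}^T(f-g,\zeta_\tau)\,ds=\int_{t_0}^\tau(P_\tau',P_\tau)\,ds=\tfrac12|\xi(\tau)|^2.
\]
For $t\in[\tau,\tau+\delta]$, we have $|\xi(t)|\le C|\xi(\tau)|+2RC\delta$. Since $|\xi(\tau)|\le\delta/2+|\xi(\tau)|^2/(2\delta)$, we obtain
\[
\norm{\xi}_T\le C(2R+1)\delta+\int_{t_0}^T\Bigl(f-g,\frac C\delta\sum_\tau\zeta_\tau\Bigr)ds.
\]
For small $\delta$, this is (iv).

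(d) Put $G(t):=\int_{t_0}^t(f-g)\,ds$. Given $\eta>0$, there is a $\sigma>0$ such that $\sup|G|\le\sigma$ implies $\norm{x^f-x^g}_T\le\eta$ for $f,g\in\cU_R$. Otherwise, weak compactness of $\cU_R$ would give sequences $(f_n)$ and $(g_n)$ with the same weak limit and with $\norm{x^{f_n}-x^{g_n}}_T>\eta$, contrary to the assumption. Since the trajectories are bounded, it follows that $\norm{x^f-x^g}_T\le\eta+\lambda\sup|G|$ for some constant $\lambda>0$. The operator $A=0$ on $H$ falls under (b). So there is a multiplier $\zeta$ with $\sup|G|\le\eta/\lambda+\int_{t_0}^T(f-g,\zeta)\,ds$. Then $\lambda\zeta$ satisfies (iv) with $2\eta$ in place of $\eta$.
\end{proof}

\section{Viscosity solutions}\label{A:viscosity}

In this appendix, $A$ satisfies \HM{} and the embedding need not be compact. We assume \HF(ii) and that $F(\cdot,\cdot,z)$ is $\mathbf d_\infty$-continuous for each $z$.

We use the test functions of \cite[Definition~2.16]{BK}. These are the $\mathbf d_\infty$-continuous functions $\varphi$ on $[t_0,T]\times\Omega$ that admit $\mathbf d_\infty$-continuous derivatives $\partial_t\varphi\in\R$ and $\partial_x\varphi\in H$ with two properties. First, $x(s)\in V$ implies $\partial_x\varphi(s,x)\in V$ for a.e.\ $s$. Second, if $t_0\le t_1\le t$ and $x|_{(t_1,T)}\in W_{pq}(t_1,T)$, then
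\[
\varphi(t,x)-\varphi(t_1,x)=\int_{t_1}^t\bigl[\partial_t\varphi(s,x)+\langle x'(s),\partial_x\varphi(s,x)\rangle\bigr]ds.
\]

\begin{definition}\label{D:viscosity}
A non-anticipating function $u:[0,T]\times\Omega\to\R$ with $u(T,\cdot)\le h$ is a \emph{viscosity $L$-subsolution} of \eqref{E:TVP} if the following holds for all $(t_0,x_0)\in[0,T)\times\Omega$. For each $x\in\cX^L(t_0,x_0)$, the function $u(\cdot,x)$ is upper semicontinuous on $[t_0,T]$. If $\varphi$ is a test function with $\varphi=u$ at $(t_0,x_0)$ and $\varphi\ge u$ on $[t_0,T_0]\times\cX^L(t_0,x_0)$ for some $T_0>t_0$, then
\begin{multline}\label{E:visc}
\partial_t\varphi(t_0,x_0)+F(t_0,x_0,\partial_x\varphi(t_0,x_0))\\
+\varlimsup_{\delta\downarrow0}\ \sup_{x\in\cX^L(t_0,x_0)}\frac1\delta\int_{t_0}^{t_0+\delta}-\langle A(s,x(s)),\partial_x\varphi(s,x)\rangle\,ds\ge0.
\end{multline}
We call $u$ a \emph{viscosity $L$-supersolution} if $-u$ is a viscosity $L$-subsolution for the data $(-F(t,x,-z),-h)$. A \emph{viscosity solution} has both properties, each for some $L$.
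\end{definition}

In \cite[Appendix~B.2]{BK}, inequality \eqref{E:visc} is required along a single trajectory, which is a stronger demand. We read that definition as including the terminal condition and as testing supersolutions from below. Every viscosity solution in the sense of \cite{BK} is then one in our sense.

To pass from viscosity to minimax solutions, one would like to test with the functional $\int\langle A(s,x(s)),z\rangle\,ds$. It is not smooth in general, and in \cite{BGK} it is added to the class of test functions. The next lemma, an application of Minty's trick, shows that it is differentiable at enough points.

By \HA(iii), applied with the unforced solution, we have for all $(t,x)$ and $L$
\begin{equation}\label{E:cone}
\sup_{y\in\cX^L(t,x)}\mathbf d_\infty((s,y),(t,x))\to0\qquad\text{as }s\downarrow t.
\end{equation}

\begin{lemma}\label{L:lebesgue}
There is a null set $\mathcal N\subseteq[0,T]$ with the following property. If $t\in[0,T)\setminus\mathcal N$, $x\in\Omega$, $x(t)\in V$, $z\in V$, and $L\ge0$, then
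\[
\frac1\delta\int_t^{t+\delta}\langle A(s,y(s)),z\rangle\,ds\to\langle A(t,x(t)),z\rangle\qquad\text{as }\delta\downarrow0,
\]
uniformly in $y\in\cX^L(t,x)$.
\end{lemma}

\begin{proof}
Let $V_0$ be a countable dense subset of $V$. By Pettis' theorem and \HM, $A(\cdot,v)\in L^q(0,T;V^*)$ for each $v$. Choose $\mathcal N$ so that every $t\notin\mathcal N$ has three properties: the conditions in \HM{} hold at $t$; $t$ is a Lebesgue point of $a_1$; and $\delta^{-1}\int_t^{t+\delta}\norm{A(s,v)-A(t,v)}_{V^*}^q\,ds\to0$ for all $v\in V_0$.

Put $v_0:=x(t)$. Take $\delta_n\downarrow0$ and $y_n\in\cX^L(t,x)$ with forcing terms $f_n$. Write $A_n(s):=A(s,y_n(s))$, and let $\av_n$ denote the average over $(t,t+\delta_n)$. Integration by parts and \eqref{E:cone} give
\begin{equation}\label{E:minty}
\av_n\langle A_n,y_n-v_0\rangle=\av_n(f_n,y_n-v_0)-\frac{|y_n(t+\delta_n)-v_0|^2}{2\delta_n}\le o(1).
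\end{equation}
With $X_n:=\av_n\norm{y_n}_V^p$, it follows from \HM{} that
\[
c_2X_n\le o(1)+\norm{v_0}_V\bigl(\av_na_1+c_1X_n^{1/q}\bigr).
\]
So $(X_n)$ is bounded. Hence $\av_ny_n$ is bounded in $V$. It converges to $v_0$ in $H$ and therefore weakly in $V$. Also, $\av_nA_n$ is bounded in $V^*$. Suppose that it converges weakly to $v^*$ along a subsequence. For $v\in V_0$, monotonicity gives
\begin{align*}
0\le{}&\av_n\langle A_n,y_n-v_0\rangle+\langle\av_nA_n,v_0-v\rangle\\
&-\av_n\langle A(\cdot,v)-A(t,v),y_n-v\rangle-\langle A(t,v),\av_ny_n-v\rangle.
\end{align*}
The third term tends to $0$ by H\"older's inequality. With \eqref{E:minty}, we get $\langle v^*-A(t,v),v_0-v\rangle\ge0$. A monotone hemicontinuous operator on a reflexive space is demicontinuous \cite[Proposition~26.4]{Zeidler}, so this inequality extends to all $v\in V$. Taking $v=v_0\pm\sigma z$ and letting $\sigma\downarrow0$, we find $\langle v^*,z\rangle=\langle A(t,v_0),z\rangle$. Since the sequences were arbitrary, the lemma follows.
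\end{proof}

\begin{theorem}\label{T:viscosity}
Every viscosity $L$-subsolution of \eqref{E:TVP} is a minimax $L$-subsolution. The converse holds for functions with the semicontinuity required in Definition~\textup{\ref{D:viscosity}}. The same is true for supersolutions. In particular, under \HF{} and \Hh, the minimax solution is the only viscosity solution.
\end{theorem}

\begin{proof}
By symmetry, it suffices to consider subsolutions. The last assertion then follows from Theorem~\ref{T:main}.

Let $u$ be a minimax $L$-subsolution, let $\varphi$ be as in Definition~\ref{D:viscosity}, and put $z:=\partial_x\varphi(t_0,x_0)$. For small $\delta$, choose $f\in\cU^L(t_0,x_0)$ such that $x=x^f$ satisfies $u(t_0+\delta,x)-u(t_0,x_0)+I_{t_0}^{t_0+\delta}(f,z)\ge-\delta^2$. The same inequality holds for $\varphi$, so
\[
\int_{t_0}^{t_0+\delta}\bigl[\partial_t\varphi-\langle A(s,x(s)),\partial_x\varphi\rangle+(f,\partial_x\varphi-z)+F(s,x,z)\bigr]ds\ge-\delta^2,
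\]
with the derivatives evaluated at $(s,x)$. Dividing by $\delta$ and using \eqref{E:cone}, we get \eqref{E:visc}.

Now let $u$ be a viscosity $L$-subsolution. Fix $t_0<t_1\le T$, $x_0$, and $z$. Let $R$ bound $(L\vee L_0)(1+\norm{x}_T)$ on $\cX^L(t_0,x_0)$. The integrand $F(s,x^f,z)-(f,z)$ is then $2R$-Lipschitz in $z$. So we may assume that $z\in V$.

\textit{Step 1: the exceptional set.} Let $\eps>0$. Choose an open set $O\supseteq\mathcal N$ of measure less than $\eps$. Extend $\norm{\cdot}_V$ by $+\infty$ to $H$. Since $V$ is reflexive, this extension is lower semicontinuous. Let $\chi(s,x):=1$ if $s\in O$ or $\norm{x(s)}_V>\ell$, and $\chi(s,x):=0$ otherwise. By \eqref{E:Vbound}, we can choose $\ell$ so large that $\int_{t_0}^T\chi(s,x)\,ds\le2\eps$ for all $x\in\cX^L(t_0,x_0)$.

Call a pair $(t,f)$ \emph{good} if $t\in[t_0,t_1]$, $f=f^t\in\cU^L(t_0,x_0)$, and
\begin{equation}\label{E:good}
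u(t,x^f)-u(t_0,x_0)+I_{t_0}^t(f,z)\ge-\int_{t_0}^t\bigl[\eps+2R|z|\chi(s,x^f)\bigr]ds.
\end{equation}
The pair $(t_0,0)$ is good. Order the good pairs by extension. Every chain has an upper bound: glue the forcing terms along a cofinal sequence and use the upper semicontinuity of $u$ along the resulting trajectory. By Zorn's lemma, there is a maximal good pair $(t,f)$. Put $x:=x^f$ and suppose that $t<t_1$.

\textit{Step 2: a local estimate.} Call $(t,x)$ \emph{regular} if $t\notin\mathcal N$ and $x(t)\in V$. In this case, put $\hat z:=z$ and $a:=\langle A(t,x(t)),z\rangle$. Otherwise, put $\hat z:=0$ and $a:=0$. By Lemma~\ref{L:lebesgue}, in both cases
\begin{equation}\label{E:avg}
\frac1\delta\int_t^{t+\delta}\langle A(s,y(s)),\hat z\rangle\,ds\to a\qquad\text{uniformly in }y\in\cX^L(t,x).
\end{equation}
We claim that, for some arbitrarily small $\delta>0$, there is a $g\in\cU^L(t,x)$ such that $y=x^{t,x,g}$ satisfies
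\begin{equation}\label{E:local}
u(t+\delta,y)-u(t,x)\ge\int_t^{t+\delta}\bigl[(g,\hat z)-F(s,y,\hat z)-\eps\bigr]ds.
\end{equation}
By \eqref{E:EE}, \eqref{E:cone}, and \eqref{E:avg}, the right-hand side equals
\[
(y(t+\delta)-x(t),\hat z)+\delta\bigl[a-F(t,x,\hat z)-\eps+o(1)\bigr],
\]
uniformly in $g$. If the claim were false, the test function
\[
\varphi(s,y):=u(t,x)+(y(s)-x(t),\hat z)+(s-t)\bigl[a-F(t,x,\hat z)-\eps/2\bigr]
\]
would therefore dominate $u$ on $[t,T_0]\times\cX^L(t,x)$ for some $T_0>t$. By \eqref{E:avg}, inequality \eqref{E:visc} would then read $-\eps/2\ge0$. This proves the claim.

\textit{Step 3: conclusion.} Take $\delta<t_1-t$ and $g$ as in \eqref{E:local}. If $(t,x)$ is regular, adding \eqref{E:good} and \eqref{E:local} shows that $(t+\delta,(f\oplus_tg)^{t+\delta})$ is good. If $(t,x)$ is not regular, then $t\in O$ or $\norm{x(t)}_V=\infty$. By \eqref{E:cone} and lower semicontinuity, $\chi(\cdot,y)=1$ on $[t,t+\delta]$ for all $y\in\cX^L(t,x)$ once $\delta$ is small. Replacing $\hat z=0$ by $z$ changes the integrand in \eqref{E:local} by at most $2R|z|$. So the extended pair is good in this case too.

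This contradicts maximality, and hence $t=t_1$. Now \eqref{E:good} gives
\[
u(t_0,x_0)\le u(t_1,x^f)+I_{t_0}^{t_1}(f,z)+\eps(T+4R|z|).
\]
Since $\eps$ was arbitrary, $u$ is a minimax $L$-subsolution.
\end{proof}

In view of Remark~\ref{R:domains}, the viscosity solution whose existence is shown in \cite[Appendix~B.2]{BK} is therefore unique.

\end{document}
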